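\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\textup{(A)}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\Large A short proof of Vogt's $L_\infty$-estimates for semigroups\\
with Gaussian bounds and for the torsion function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Vogt: the $L_\infty$-growth bound of
order $t^{d/4}$ for selfadjoint semigroups with Gaussian upper bounds, and the
resulting estimate for the torsion function. Both follow from one $L_2$-estimate
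with Gaussian weights and the Cauchy--Schwarz inequality. The hypotheses are
unchanged, and the constants are slightly better.
\end{abstract}

\section{Introduction and main results}\label{sec_intro}

A selfadjoint operator $H$ with ground state energy $E_0$ generates a semigroup
$e^{-tH}$ whose $L_2$ operator norm is exactly $e^{-E_0t}$. If the semigroup has
Gaussian upper bounds, then its $L_\infty$ operator norm exceeds this value by at
most a polynomial factor. Vogt \cite{vog19} found an explicit factor of order
$t^{d/4}$ in dimension~$d$. He also obtained a bound for the torsion function
that is asymptotically sharp as $d\to\infty$. The purpose of this note is to
prove both results by a shorter argument.

We work in the setting of \cite{vog19}.
\begin{itemize}
\item[\A]
The set $\Omega\subseteq\R^d$ is measurable, and $H$ is a selfadjoint operator in
$L_2(\Omega)$ with $E_0:=\inf\sigma(H)>-\infty$. For some $M\ge1$, $\omega\in\R$,
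$a>0$ and all $t>0$, the operator $e^{-tH}$ has a kernel $p_t$ with
\begin{equation}\label{gub}
  |p_t(x,y)| \le Me^{\omega t}(a\pi t)^{-d/2}\exp\Bigl(-\frac{|x-y|^2}{at}\Bigr)
  \qquad(\text{a.e. } x,y\in\Omega).
\end{equation}
\end{itemize}
For a bounded operator $B$ on $L_2(\Omega)$ we write $\|B\|_{p\to p}$ for the best
constant in the inequality $\|Bf\|_p\le C\|f\|_p$, where $f\in L_2\cap L_p$.
The Gaussian in \eqref{gub} has integral~$1$, so
\begin{equation}\label{trivial}
  \|e^{-tH}\|_{p\to p}\le Me^{\omega t}\qquad(1\le p\le\infty,\ t\ge0).
\end{equation}
Taking $p=2$ and $t\to\infty$ we see that $E_0+\omega\ge0$.

For a class of Schr\"odinger operators, Simon \cite{sim80} bounded
$e^{E_0t}\|e^{-tH}\|_{\infty\to\infty}$ by a multiple of $(1+t)^{d/2}$.
Ouhabaz \cite{ouh06} reduced the order of growth to $(t\ln t)^{d/4}$, and Vogt
removed the logarithm. The following is \cite[Thm.~1.1]{vog19}, where the right
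hand side carries an additional factor $2^{1/4}$.

\begin{theorem}\label{main-sg}
Under Assumption~\A,
\[
  \|e^{-tH}\|_{\infty\to\infty}
  \le M\bigl(1+\tfrac{5.56}{d}(E_0+\omega)t\bigr)^{d/4}e^{-E_0t}\qquad(t\ge0).
\]
\end{theorem}

The second result concerns the case $M=1$, $\omega=0$, $a=4$, which means that
$|e^{-tH}f|\le e^{t\Delta}|f|$ with the Laplacian $\Delta$ on $\R^d$. If $E_0>0$ we put
\[
  q(H):=E_0\,\|H^{-1}\|_{\infty\to\infty}.
\]
When $-H$ is the Dirichlet Laplacian on an open set, $\|H^{-1}\|_{\infty\to\infty}$
is the supremum of the torsion function $H^{-1}1$. In that case van den Berg and
Carroll \cite{beca09} proved $q(H)\le(3\ln2)d+4$. The next theorem is
\cite[Thm.~1.5]{vog19}, with $\frac14\sqrt5\approx0.559$ in place of
$\frac14\sqrt{5(1+\frac14\ln2)}\approx0.606$.

\begin{theorem}\label{torsion}
Suppose that \A\ holds with $M=1$, $\omega=0$, $a=4$, and that $E_0>0$. Then
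\[
  1\le q(H)\le\frac d8+\frac{\sqrt5}{4}\sqrt d+1.
\]
\end{theorem}

The term $\frac d8$ cannot be lowered, as the Dirichlet Laplacian on a ball shows
(\cite[Lemma~1.4]{vog19}).

\begin{remark}
(a) The proof in \cite{vog19} uses the weights $e^{-\alpha|x-w|}$. It rests on a
complex interpolation result from \cite{vog15} and a refinement of it, on two
weighted estimates for the free heat semigroup, and on a sharp inequality for the
Gamma function. Ba\~nuelos, Mariano and Wang \cite{bmw23} improved the constants
for Dirichlet Laplacians by following the same route and keeping the Gamma
functions. We use Gaussian weights instead and need none of these ingredients.
The one weighted estimate that we require comes directly from \eqref{gub} and the
classical Phragm\'en--Lindel\"of theorem, and all integrals over $\R^d$ are
Gaussian. As the factor $2^{1/4}$ is gone, the calculus needed for
Theorem~\ref{torsion} also reduces to one application of the trapezoidal rule.

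(b) Our weighted estimate, Proposition~\ref{weighted}, is a form of the integrated
maximum principle of Aronson \cite{aro67} and Grigor'yan \cite{gri94}. For
differential operators it is proved by differentiating in time and integrating by
parts, which is not available under~\A. The way in which we remove constants by the
Phragm\'en--Lindel\"of theorem is due to Coulhon and Sikora
\cite[Prop.~2.2]{cosi08}. Our contribution is to apply it with weights that depend
on the complex variable: they are raised to the power $z$ while time is divided
by~$z$. From \cite{vog19} we keep the splitting of the semigroup into a weighted
$L_2$ step and a smoothing step, the integration over time in the proof of
Theorem~\ref{torsion}, and essentially the choice of parameters in
Section~\ref{sec_proofs}.
\end{remark}

Section~\ref{sec_weighted} contains the weighted estimate and an $L_\infty$-bound
with two free parameters. In Section~\ref{sec_proofs} we choose the parameters and
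obtain Theorems~\ref{main-sg} and~\ref{torsion}.

\section{Estimates with Gaussian weights}\label{sec_weighted}

Both main results are consequences of the following bound.

\begin{theorem}\label{linfty}
Under Assumption~\A, for all $0<s\le t$ and $\tau>0$,
\[
  \|e^{-tH}\|_{\infty\to\infty}
  \le M\left(\frac{(1+\tau/s)(1+t/\tau)}{4}\right)^{\!d/4}e^{\omega s-E_0(t-s)}.
\]
\end{theorem}

For $w\in\R^d$ and $r>0$ we consider the weight
\[
  g_r(x):=\exp\Bigl(-\frac{|x-w|^2}{ar}\Bigr)\qquad(x\in\Omega),
\]
suppressing the centre $w$ in the notation. It satisfies
$\|g_r\|_2\le(a\pi r/2)^{d/4}$.

\begin{proposition}\label{weighted}
Under Assumption~\A, for all $w\in\R^d$, $r>0$ and $t\ge0$,
\[
  \|g_r\,e^{-tH}f\|_2\le e^{-E_0t}\|g_{r+t}f\|_2\qquad\bigl(f\in L_2(\Omega)\bigr).
\]
\end{proposition}

We recall the Phragm\'en--Lindel\"of theorem (see, e.g., \cite[Thm.~2.1]{cosi08}).
Let $G$ be continuous on a closed sector $S$ of opening $\pi/\alpha\le\pi$ and
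analytic in its interior. If $|G(z)|\le C\exp(c|z|^\beta)$ on $S$ for some
$\beta\in[0,\alpha)$, then $\sup_S|G|=\sup_{\partial S}|G|$. We need it for
quadrants with $\beta=1$ and for a half-plane with $\beta=0$.

\begin{proof}[Proof of Proposition~\ref{weighted}]
Let $t>0$. We may assume $E_0=0$, since passing to $H-E_0$ only changes $\omega$.
Write $g_r=e^{-\varphi}$ and $g_{r+t}=e^{-\psi}$. By the triangle and
Cauchy--Schwarz inequalities,
$\frac{|y-w|^2}{r+t}\le\frac{|x-w|^2}{r}+\frac{|x-y|^2}{t}$, that is,
\begin{equation}\label{triangle}
  \psi(y)-\varphi(x)\le\frac{|x-y|^2}{at}\qquad(x,y\in\Omega).
\end{equation}
Take $u,v\in L_2(\Omega)$ with bounded support and $\|u\|_2=\|v\|_2=1$, and let
$K\ge0$ be a bound for $\psi$ on the support of $u$. The function
\[
  F(z):=\int_\Omega v\,e^{-z\varphi}\,e^{-(t/z)H}\bigl(e^{z\psi}u\bigr)\,dx
  \qquad(\Re z>0)
\]
is analytic. Since $H\ge0$ and $\Re(t/z)>0$, the operator $e^{-(t/z)H}$ is a
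contraction on $L_2(\Omega)$. As $\varphi\ge0$, it follows that
\begin{equation}\label{complex}
  |F(z)|\le e^{K\Re z}\qquad(\Re z>0).
\end{equation}
For real $z=\lambda>0$, inequality \eqref{triangle} shows that the factor
$e^{\lambda(\psi(y)-\varphi(x))}$ is absorbed by the Gaussian in the bound
\eqref{gub} for $p_{t/\lambda}(x,y)$. Hence
\begin{equation}\label{real}
  |F(\lambda)|\le Me^{\omega t/\lambda}\Bigl(\frac{\lambda}{a\pi t}\Bigr)^{d/2}
  \|u\|_1\|v\|_1\qquad(\lambda>0).
\end{equation}

Fix $\delta\in(0,1)$ and consider $G(z):=e^{-\delta z}F(z)$ on the half-plane
$\Re z\ge\delta$. By \eqref{complex} we have $|G(z)|\le e^{K|z|}$ throughout, and
$|G|\le e^{K\delta}$ on the line $\Re z=\delta$. By \eqref{real}, $G$ is bounded on
the ray $[\delta,\infty)$. This ray cuts the half-plane into two quadrants, and by
the Phragm\'en--Lindel\"of theorem $G$ is bounded on each of them. The same theorem,
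now applied to the half-plane, gives $|G(1)|\le e^{K\delta}$. Letting $\delta\to0$
we obtain $|F(1)|\le1$.

Taking the supremum over $v$, we conclude that
$\|e^{-\varphi}e^{-tH}(e^{\psi}u)\|_2\le\|u\|_2$ for all $u\in L_2(\Omega)$ with
bounded support. With $u=e^{-\psi}f$ this is the assertion for $f$ with bounded
support. Such $f$ are dense in $L_2(\Omega)$, and both sides of the assertion are
continuous in $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linfty}]
Let $f\in L_2\cap L_\infty$ with $\|f\|_\infty\le1$, and put $h:=e^{-(t-s)H}f$.
With $r:=s(1+s/\tau)$ we have $\frac1s=\frac1r+\frac1{s+\tau}$, so
$g_s=g_r\,g_{s+\tau}$. We apply \eqref{gub} to $e^{-tH}f=e^{-sH}h$, then the
Cauchy--Schwarz inequality, and then Proposition~\ref{weighted}. For a.e.\
$w\in\Omega$, with the weights centred at $w$, this yields
\begin{align*}
  |e^{-tH}f(w)|
  &\le Me^{\omega s}(a\pi s)^{-d/2}\,\|g_sh\|_1\\
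  &\le Me^{\omega s}(a\pi s)^{-d/2}\,\|g_r\|_2\,\|g_{s+\tau}h\|_2\\
  &\le Me^{\omega s}(a\pi s)^{-d/2}\,\|g_r\|_2\,e^{-E_0(t-s)}\|g_{t+\tau}\|_2\\
  &\le M\Bigl(\frac{r(t+\tau)}{4s^2}\Bigr)^{d/4}e^{\omega s-E_0(t-s)}.
\end{align*}
It remains to note that $r(t+\tau)/s^2=(1+\tau/s)(1+t/\tau)$.
\end{proof}

\begin{remark}
The choice $s=\varepsilon t$, $\tau=\sqrt{st}$ gives \cite[Thm.~2.1]{vog19} without
the factor $2^{1/4}$. For $H=-\Delta$ on $\R^d$ and $s=\tau=t$, Theorem~\ref{linfty}
gives the exact value of $\|e^{t\Delta}\|_{\infty\to\infty}$, namely~$1$.
\end{remark}

\section{Proof of Theorems~\ref{main-sg} and~\ref{torsion}}\label{sec_proofs}

For the growth bound we take $s$ and $\tau$ independent of $t$.

\begin{proof}[Proof of Theorem~\ref{main-sg}]
Put $\xi:=(E_0+\omega)t/d\ge0$. We use the values $e^{0.56}<1.7507$ and
$0.14\cdot5.56=0.7784$.

If $\xi\le0.14$, then $e^{4\xi}\le1+5.56\,\xi$ by convexity, because this holds at
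$\xi=0$ and at $\xi=0.14$. The assertion then follows from \eqref{trivial}, since
$e^{\omega t}=(e^{4\xi})^{d/4}e^{-E_0t}$.

If $\xi>0.14$, we apply Theorem~\ref{linfty} with $s:=0.14\,t/\xi<t$ and
$\tau:=t/(5.56\,\xi)$. Then $(E_0+\omega)s=0.14\,d$, so
\[
  \|e^{-tH}\|_{\infty\to\infty}
  \le M\Bigl(\frac{e^{0.56}}{4}\Bigl(1+\frac1{0.7784}\Bigr)(1+5.56\,\xi)\Bigr)^{d/4}
  e^{-E_0t}.
\]
This suffices because $e^{0.56}(1+1/0.7784)<1.7507\cdot2.2847<4$.
\end{proof}

For the torsion bound we take $s$ and $\tau$ proportional to $t$.

\begin{proof}[Proof of Theorem~\ref{torsion}]
As $H^{-1}$ is selfadjoint, its norms on $L_1$ and $L_\infty$ agree. The
Riesz--Thorin theorem gives $1/E_0=\|H^{-1}\|_{2\to2}\le\|H^{-1}\|_{\infty\to\infty}$,
which is the lower bound.

Let $\eta>0$ and $\theta:=1-(1+2\eta)^{-2}$. Theorem~\ref{linfty} with
$s=t/(1+2\eta)^2$ and $\tau=t/(1+2\eta)$, combined with \eqref{trivial}, shows that
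\[
  \|e^{-tH}\|_{\infty\to\infty}\le\min\bigl\{1,\ (1+\eta)^{d/2}e^{-\theta E_0t}\bigr\}
  \qquad(t>0).
\]
Now $H^{-1}=\int_0^\infty e^{-tH}\,dt$, and
$\int_0^\infty\min\{1,Ce^{-\mu t}\}\,dt=(1+\ln C)/\mu$ for $C\ge1$, $\mu>0$. Therefore
\begin{equation}\label{q-eta}
  q(H)\le\frac1\theta\Bigl(1+\frac d2\ln(1+\eta)\Bigr),
  \qquad\text{where}\quad
  \frac1\theta=\frac{(1+2\eta)^2}{4\eta(1+\eta)}\le1+\frac1{4\eta}\,.
\end{equation}
The trapezoidal rule for the convex function $x\mapsto1/x$ on $[1,1+\eta]$ gives
$\ln(1+\eta)\le\frac{\eta(2+\eta)}{2(1+\eta)}$, and hence
\[
  \frac{\ln(1+\eta)}{\theta}\le\frac{(1+2\eta)^2(2+\eta)}{8(1+\eta)^2}
  =\frac{2+5\eta}{8}-\frac{\eta^3}{8(1+\eta)^2}\le\frac{2+5\eta}{8}\,.
\]
Thus $q(H)\le1+\frac1{4\eta}+\frac d8+\frac{5d\eta}{16}$, and the choice
$\eta=2/\sqrt{5d}$ yields the upper bound.
\end{proof}

\begin{remark}
In low dimensions it pays to use \eqref{q-eta} directly. For $d=2$ and $\eta=\frac23$
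it gives $q(H)\le\frac{49}{40}(1+\ln\frac53)<1.851$. The corresponding bounds in
\cite{vog19} and \cite{bmw23} are approximately $2.106$ and $2.038$.
\end{remark}

\end{document}
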